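\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\s}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cspan}{\overline{\operatorname{span}}\,}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title[Shrinkingness alone]{Weakly $\K$-analytic, Va\v{s}\'ak and Hilbert generated spaces are characterized by shrinkingness alone}
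\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correa, C\'uth and Somaglia characterized weakly $\K$-analytic and Va\v{s}\'ak spaces by a shrinking property of a projectional skeleton, or of a separable projectional resolution of the identity (SPRI), on a generating set which is assumed to countably support the dual. We remove the support assumption, remove their invariance assumption on the SPRI, and weaken the shrinking property itself. The proof rests on a structure theorem valid for all skeletons, commutative or not. We also solve their problem of characterizing Hilbert generated spaces, and extend a characterization of semi-Eberlein compacta from weight $\omega_1$ to all weights.
\end{abstract}

\maketitle

\section{Introduction}

A projectional skeleton, a notion due to W.~Kubi\'s \cite{Kub}, is a $\sigma$-directed family of projections whose separable ranges exhaust a Banach space. Skeletons exist in all spaces from the chain
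\begin{gather*}
\text{Hilbert generated}\subset\text{WCG}\subset\text{subspace of WCG}\\
\subset\text{weakly $\K$-analytic}\subset\text{Va\v{s}\'ak}\subset\text{WLD}\subset\text{Plichko},
\end{gather*}
and in some spaces beyond it, such as $C([0,\omega_2])$. Here WCG stands for weakly compactly generated and WLD for weakly Lindel\"of determined. One would like to locate a space in this chain by looking at its skeleton.

The relevant property is shrinkingness. For $A\subset X$ put $|x^*|_A:=\sup_{a\in A}|x^*(a)|$, and write $s_k\uparrow s$ if $(s_k)$ is an increasing sequence with supremum $s$. A family of projections $(P_s)$ is \emph{$A$-shrinking} if $|(P_s-P_{s_k})^*x^*|_A\to0$ whenever $x^*\in X^*$ and $s_k\uparrow s$. M.~Fabian and V.~Montesinos \cite{FM} used conditions of this kind to describe WCG spaces and their subspaces, and asked about the next two classes. C.~Correa, M.~C\'uth and J.~Somaglia gave an answer. By the main theorem of \cite{CCS2}, $X$ is weakly $\K$-analytic if and only if there are a skeleton and sets $A_t\subset B_X$, $t\in\omega^{<\omega}$, such that
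\begin{itemize}
\item $A:=\bigcup_{\sigma\in\omega^\omega}\bigcap_iA_{\sigma|i}$ is linearly dense and \emph{countably supports} $X^*$, that is, each $x^*$ vanishes at all but countably many points of $A$;
\item for all $\eps>0$, $x^*$ and $\sigma$ there is $i$ such that, whenever $s_k\uparrow s$, we have $\limsup_k|(P_s-P_{s_k})^*x^*|_{A_{\sigma|i}}\le\eps\|x^*\|$.
\end{itemize}
They also prove a version for a SPRI $(Q_\alpha)$, which requires in addition that $Q_\alpha a\in\{0,a\}$ for $a\in A$.

The support hypothesis is a strong one. The existence of a linearly dense set which countably supports $X^*$ already says that $X$ is WLD, so the skeleton only serves to recognize weakly $\K$-analytic spaces among WLD spaces. Our main result shows that the skeleton needs no such help. A family of sets $(L_\sigma)_{\sigma\in\omega^\omega}$ is \emph{ordered} if $L_\sigma\subset L_\tau$ whenever $\sigma\le\tau$ coordinatewise.

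\begin{thmx}\label{thm:A}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is weakly $\K$-analytic.
\item There are a projectional skeleton $(P_s)$ on $X$ and sets $A_t\subset B_X$, $t\in\omega^{<\omega}$, such that
\begin{enumerate}[label=(\alph*)]
\item $\bigcup_{\sigma\in\omega^\omega}\bigcap_{i\in\omega}A_{\sigma|i}$ is linearly dense in $X$;
\item for all $\eps>0$, $x^*\in X^*$, $\sigma\in\omega^\omega$ and $s_k\uparrow s$ there is $i$ with $\liminf_k|(P_s-P_{s_k})^*x^*|_{A_{\sigma|i}}\le\eps$.
\end{enumerate}
\item There are an ordered family $(L_\sigma)$ of subsets of $B_X$ with linearly dense union and a projectional skeleton on $X$ which is $L_\sigma$-shrinking for every $\sigma$.
\item Condition (ii), or equivalently (iii), holds with a SPRI in place of the skeleton.
\end{enumerate}
Moreover, let $X$ be a closed subspace of a Banach space $Z$, and let $\s$ be any projectional skeleton on $Z$. Then $X$ is weakly $\K$-analytic if and only if there are an ordered family $(L_\sigma)$ with union $B_X$ and a cofinal subskeleton of $\s$ which is $L_\sigma$-shrinking for every $\sigma$.
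\end{thmx}

Thus both side conditions of \cite{CCS2} disappear, and $i$ may depend on the sequence $(s_k)$. The sets may now fill the whole ball, which the support hypothesis forbids. The ambient space $Z$ need not be Plichko. Condition (iii) is modelled on M.~Talagrand's description of weakly $\K$-analytic spaces by ordered families of weakly compact sets \cite{Tal}. The characterization of Va\v{s}\'ak spaces from \cite{CCS2} improves in the same way.

\begin{thmx}\label{thm:B}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is Va\v{s}\'ak.
\item There are a projectional skeleton $(P_s)$ on $X$ and sets $A_n\subset B_X$, $n\in\omega$, with linearly dense union $A$, such that for all $\eps>0$, $x^*\in X^*$, $a\in A$ and $s_k\uparrow s$ there is $n$ with $a\in A_n$ and $\liminf_k|(P_s-P_{s_k})^*x^*|_{A_n}\le\eps$.
\item Condition (ii) holds with a SPRI in place of the skeleton.
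\end{enumerate}
\end{thmx}

In \cite{CCS2} the support hypothesis provides a subskeleton with $P_sa\in\{0,a\}$ for $a\in A$. The whole argument depends on this property which, as its authors point out, confines it to Plichko spaces. We keep the skeleton general and replace the vectors instead. The new vectors stay in every closed absolutely convex invariant set containing the old ones, and they split into countably many families, each infinite part of which contains a block sequence (Theorem~\ref{thm:structure}). As in \cite{CCS2}, the last step is an appeal to the criteria of \cite{FGMZ}.

The closest precedents concern compact spaces. Eberlein compacta are characterized in \cite[Theorem~A]{CCS1} by shrinkingness on a single set, with no support hypothesis. The idea of finding good generators inside an invariant convex set appears, for commutative skeletons, in \cite[Theorem~D]{CCS1}.

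Our method also solves the last problem of \cite[Section~5]{CCS2}, which asks for a description of Hilbert generated spaces by skeletons and SPRI. See \cite{FGHZ,FGMZ} for earlier descriptions in other terms.

\begin{thmx}\label{thm:C}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is Hilbert generated.
\item There are a projectional skeleton $(P_s)$ on $X$, a bounded linearly dense set $A$ and $\lambda>0$ such that, for all $x^*\in X^*$ and all increasing $(s_k)$,
\begin{equation}\label{eq:var}
\sum_k|(P_{s_{k+1}}-P_{s_k})^*x^*|_A^2\le\lambda|x^*|_A^2 .
\end{equation}
\item There are a SPRI on $X$ and a bounded linearly dense set $A$ for which all the series in \eqref{eq:var} converge.
\end{enumerate}
If $\dens X\le\omega_1$, then convergence of the series suffices in (ii) as well. For $\dens X=\omega_2$ it does not.
\end{thmx}

Section~\ref{sec:prelim} fixes the notation and states the results we quote. Section~\ref{sec:blocks} contains the structure theorem. In Section~\ref{sec:main} we prove Theorems~\ref{thm:A}--\ref{thm:C} and treat some related classes, among them semi-Eberlein compacta. Section~\ref{sec:remarks} discusses the limits of the results.

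\section{Notation and Preliminaries}\label{sec:prelim}

Banach spaces are real, $|x^*|_\emptyset=0$, and increasing sequences need not be strictly increasing.

\begin{defin}
Let $\Gamma$ be an up-directed partially ordered set in which increasing sequences have suprema. Bounded projections $\s=(P_s)_{s\in\Gamma}$ on $X$ form a \emph{projectional skeleton} if
\begin{enumerate}
\item the ranges $P_sX$ are separable and cover $X$;
\item $P_sP_u=P_uP_s=P_s$ for $s\le u$;
\item $P_sX=\overline{\bigcup_kP_{s_k}X}$ whenever $s_k\uparrow s$.
\end{enumerate}
The \emph{induced subspace} is $D(\s):=\bigcup_sP_s^*X^*$. A \emph{cofinal subskeleton} is the restriction of $\s$ to a cofinal subset of $\Gamma$ closed under suprema of increasing sequences.
\end{defin}

A cofinal subskeleton induces the same subspace. We call $\s$ \emph{bounded} if $\sup_s\|P_s\|<\infty$. Every skeleton has a bounded cofinal subskeleton, and in a bounded skeleton $s_k\uparrow s$ implies $P_{s_k}x\to P_sx$ for all $x$ \cite[Proposition~9, Lemma~10]{Kub}. A set $C$ is \emph{$\s$-invariant} if $P_sC\subset C$ for all $s$.

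Let $\s$ be bounded and let $\Delta\subset\Gamma$ be nonempty and directed. Then $P_\Delta x:=\lim_{s\in\Delta}P_sx$ defines a projection onto $\overline{\bigcup_{s\in\Delta}P_sX}$ \cite[Lemma~11]{Kub}. We put $P_\emptyset:=0$. Taking limits shows that $P_\Delta P_{\Delta'}=P_{\Delta'}P_\Delta=P_\Delta$ for $\Delta\subset\Delta'$, and that $P_\Delta=P_{\sup\Delta}$ if $\Delta$ is countable and nonempty.

\begin{defin}
Let $\kappa=\max(\omega,\dens X)$. A \emph{SPRI} on $X$ is a family of bounded projections $(Q_\alpha)_{\alpha\le\kappa}$ with $Q_0=0$, $Q_\kappa=\Id$ and $Q_\alpha Q_\beta=Q_{\min(\alpha,\beta)}$, such that the operators $T_\alpha:=Q_{\alpha+1}-Q_\alpha$ have separable ranges and $x\in\cspan\{T_\alpha x:\alpha<\kappa\}$ for all $x\in X$.
\end{defin}

A separable space has the trivial SPRI with $Q_1=\Id$. By a \emph{system} we mean a skeleton or a SPRI, written in both cases as $\s=(P_s)_{s\in\Gamma}$.

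\begin{defin}
For a system $\s$ on $X$, a nonempty family $\N$ of bounded subsets of $X$ and $x^*\in X^*$, put
\[
\delta_\s(\N,x^*):=\sup_{s_k\uparrow s}\ \inf_{N\in\N}\ \liminf_k|(P_s-P_{s_k})^*x^*|_N .
\]
We write $\delta_\s(N,x^*)$ if $\N=\{N\}$.
\end{defin}

Passing to subsequences, we see that $\s$ is $N$-shrinking if and only if $\delta_\s(N,x^*)=0$ for all $x^*$.

For $B\subset X$ let $B(x^*,\eps):=\{b\in B:|x^*(b)|>\eps\}$. The following criteria come from \cite{FGMZ}; for the last one see also \cite[Theorem~6.30]{HMVZ}.

\begin{lemma}\label{l:FGMZ}
A Banach space $X$ belongs to one of the classes below if and only if some linearly dense set $B\subset B_X$ has the corresponding property.
\begin{enumerate}[label=(F\arabic*)]
\item Weakly $\K$-analytic: there are $B_t\subset B$, $t\in\omega^{<\omega}$, with $B_\emptyset=B=\bigcup_\sigma\bigcap_iB_{\sigma|i}$, such that for all $\sigma$, $x^*$ and $\eps>0$ some $B_{\sigma|i}(x^*,\eps)$ is finite.
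\item Va\v{s}\'ak: there are $B_n\subset B$, $n\in\omega$, such that for all $b\in B$, $x^*$ and $\eps>0$ there is $n$ with $b\in B_n$ and $B_n(x^*,\eps)$ finite.
\item WCG: $B(x^*,\eps)$ is finite for all $x^*$ and $\eps>0$.
\item Subspace of a WCG space: for each $\eps>0$ we can write $B=\bigcup_{n\in\omega}B_n^\eps$ with $B_n^\eps(x^*,\eps)$ finite for all $n$ and $x^*\in B_{X^*}$.
\item Subspace of a Hilbert generated space: as in (F4), with the cardinality of $B_n^\eps(x^*,\eps)$ bounded independently of $x^*\in B_{X^*}$.
\end{enumerate}
\end{lemma}

In each case $B(x^*,\eps)$ is a countable union of finite sets, so $B$ countably supports $X^*$. The next lemma, taken from \cite{CCS2}, is used only to prove that our conditions are necessary.

\begin{lemma}\label{l:diag}
Let $B\subset X$ be bounded and linearly dense, and let it countably support $X^*$. Then $X$ has both a skeleton and a SPRI with the following property. If $s_k\uparrow s$, there are disjoint sets $B^k\subset B$ such that
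\begin{itemize}
\item $P_{s_{k+1}}-P_{s_k}$ fixes the points of $B^k$ and vanishes on the rest of $B$;
\item $P_s-P_{s_k}$ fixes the points of $\bigcup_{l\ge k}B^l$ and vanishes on the rest of $B$.
\end{itemize}
In particular, if $N\subset B$ and $N(x^*,\eps)$ has $m<\infty$ elements, then $\delta_\s(N,x^*)\le\eps$, and $|(P_{s_{k+1}}-P_{s_k})^*x^*|_N>\eps$ for at most $m$ indices $k$.
\end{lemma}

\begin{proof}
The space $X$ is Plichko, so it has a skeleton. By \cite[Corollary~21 and Theorem~25(a)]{CCS2} it has a bounded skeleton and a SPRI with $P_sb\in\{0,b\}$ for $b\in B$. Let $B^k:=\{b\in B:P_{s_k}b=0\ne P_{s_{k+1}}b\}$. We only have to check that $P_sb=0$ if $P_{s_k}b=0$ for all $k$. For the skeleton this follows from $P_{s_k}b\to P_sb$. For the SPRI and $b\ne0$, choose $\beta$ with $T_\beta b\ne0$; then $Q_\alpha b=0$ exactly when $\alpha\le\beta$.
\end{proof}

\section{Block families associated to projectional skeletons}\label{sec:blocks}

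\subsection{Invariant sets}

Given a skeleton $\s$ on $X$ and $N\subset X$, let
\[
\widehat N:=\{x\in X:|d(x)|\le|d|_N\text{ for all }d\in D(\s)\}.
\]
This is a closed absolutely convex set containing $N$. The following lemma is a convex version of \cite[Proposition~3.1]{Cuth} and \cite[Lemma~2.1]{Kal}, for which we give a direct proof.

\begin{lemma}\label{l:inv}
Let $\s$ be a skeleton on $X$ and $\A$ a countable family of subsets of $X$. Then $\s$ has a bounded cofinal subskeleton under which every $\widehat N$, $N\in\A$, is invariant.
\end{lemma}

\begin{proof}
We may assume that $\s$ is bounded. The set of all $s$ with $P_s\widehat N\subset\widehat N$ for every $N\in\A$ is then closed under suprema of increasing sequences. To see that it is cofinal, consider
\[
\varphi_N(x):=\sup\{|d(x)|-|d|_N: d\in D(\s),\ \|d\|\le1\}.
\]
This function is nonnegative and $1$-Lipschitz, and its zero set is $\widehat N$.

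Start with any $s_0$. Given $s_k$, fix a countable dense subset of $P_{s_k}X$. Choose a countable set $G_k\subset D(\s)\cap B_{X^*}$ containing $0$ such that, at the points of this subset and for all $N\in\A$, the supremum above may be taken over $G_k$. Pick $s_{k+1}\ge s_k$ with $P_{s_{k+1}}^*d=d$ for $d\in G_k$. Let $s:=\sup s_k$, and let $\psi_N$ be the same supremum taken over $\bigcup_kG_k$. By continuity, $\psi_N=\varphi_N$ on $P_sX$. Hence $\varphi_N(P_sx)=\psi_N(P_sx)=\psi_N(x)\le\varphi_N(x)$ for all $x$, and so $P_s\widehat N\subset\widehat N$.
\end{proof}

The next lemma is O.~Kalenda's argument from \cite[Section~2]{Kal}, in the form we need.

\begin{lemma}\label{l:diff}
Let $(P_s)_{s\in\Gamma}$ be a bounded skeleton on $X$, and let $\Delta\subset\Delta'$ be directed subsets of $\Gamma$ with $\Delta'\ne\emptyset$. Then $Y:=(P_{\Delta'}-P_\Delta)X$ has a skeleton of the form $(P_{s(E)}|_Y)_{E\in\Lambda}$, where $E\mapsto s(E)\in\Gamma$ is increasing.
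\end{lemma}

\begin{proof}
Order the nonempty countable directed sets $E\subset\Delta'$ by inclusion. The restrictions of the projections $P_E=P_{\sup E}$ form a bounded skeleton on $X':=P_{\Delta'}X$. We have $Y=\{x\in X':P_sx=0\text{ for all }s\in\Delta\}$. Thus $Y$ is the common kernel of a set of functionals from the subspace induced by this skeleton, and therefore $\widehat Y=Y$ in $X'$. By Lemma~\ref{l:inv}, a cofinal subskeleton leaves $Y$ invariant. Restrict it to $Y$.
\end{proof}

\subsection{The structure theorem}

\begin{defin}
Let $\s$ be a skeleton on $X$. A finite or infinite sequence $(x_k)$ in $X$ is a \emph{block sequence} if there is an increasing sequence $(s_k)$ of the same length with $P_{s_k}x_k=x_k$ and $P_{s_k}x_{k+1}=0$, whenever these terms are defined.

A family $(v_i)_{i\in I}$ has \emph{order $0$} if $I$ has at most one element. It has \emph{order $n+1$} if $I$ is the union of disjoint sets $J_\alpha$, indexed by ordinals, such that
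\begin{enumerate}
\item each $(v_i)_{i\in J_\alpha}$ has order $n$;
\item every finite or infinite sequence $(x_k)$ with $x_k\in\Span\{v_i:i\in J_{\alpha_k}\}$ and $\alpha_0<\alpha_1<\cdots$ is a block sequence.
\end{enumerate}
\end{defin}

A family with at most one member has every order. In a block sequence we have $x_{k+1}=(P_{s_{k+1}}-P_{s_k})x_{k+1}$. Since $(P_{s_{k+1}}-P_{s_k})^*x^*\in D(\s)$, it follows that
\begin{equation}\label{eq:block}
|x^*(x_{k+1})|\le|(P_{s_{k+1}}-P_{s_k})^*x^*|_N\qquad\text{if }x_{k+1}\in\widehat N,\ x^*\in X^*.
\end{equation}

\begin{lemma}\label{l:ramsey}
Let $(v_i)_{i\in I}$ have order $n$, and let $J\subset I$ and $m\ge1$. If $J$ is infinite, it contains distinct indices $i_0,i_1,\dots$ such that $(v_{i_k})$ is a block sequence. If $J$ has more than $m^n$ elements, it contains $m+1$ such indices.
\end{lemma}

\begin{proof}
For order $0$ there is nothing to prove. Consider order $n+1$. If $J$ meets infinitely many (respectively, more than $m$) of the sets $J_\alpha$, choose one index from each member of an increasing sequence of them. Otherwise some $J\cap J_\alpha$ is infinite (respectively, has more than $m^n$ elements), and induction applies.
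\end{proof}

We now iterate the usual transfinite decomposition, as in the construction of a SPRI \cite[Section~6.2]{Fab}, and sort the resulting vectors by a bound on the depth of the iteration. Similar bookkeeping is familiar from Davies trees \cite{SS}.

\begin{thm}\label{thm:structure}
Let $\s$ be a bounded skeleton on $X$ and let $\emptyset\ne A\subset X$. There are disjoint sets $I_n$, $n\in\omega$, and vectors $a_i\in A$, $v_i\in X$ for $i\in I:=\bigcup_nI_n$, such that
\begin{enumerate}[label=(\alph*)]
\item $A\subset\cspan\{v_i:i\in I\}$;
\item every closed absolutely convex $\s$-invariant set containing $a_i$ also contains $v_i$;
\item $(v_i)_{i\in I_n}$ has order $n$.
\end{enumerate}
If $\dens X\le\omega_1$, we can arrange that all the families in (c) also have order $1$.
\end{thm}

\begin{proof}
We use induction on $\kappa:=\dens X$. If $X$ is separable, take a dense sequence $(a_n)$ in $A$, and put $I_n:=\{n\}$ and $v_n:=a_n$.

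Let $\kappa>\omega$ and let $\{y_\alpha:\alpha<\kappa\}$ be dense in $X$. Choose increasing directed sets $\Delta_\alpha\subset\Gamma$, $\alpha\le\kappa$, taking unions at limit ordinals, so that
\[
\Delta_0=\emptyset,\qquad|\Delta_\alpha|\le\max(\omega,|\alpha|),\qquad y_\alpha\in P_{\Delta_{\alpha+1}}X .
\]
Put $R_\alpha:=P_{\Delta_\alpha}$, $T_\alpha:=R_{\alpha+1}-R_\alpha$ and $X_\alpha:=T_\alpha X$. Then $R_\kappa=\Id$ and $\dens X_\alpha<\kappa$. The $R_\alpha$ are uniformly bounded, so $R_\beta x=\lim_{\alpha<\beta}R_\alpha x$ for limit $\beta$. Transfinite induction gives $R_\beta x\in\cspan\{T_\alpha x:\alpha<\beta\}$, and in particular
\begin{equation}\label{eq:span}
x\in\cspan\{T_\alpha x:\alpha<\kappa\},\qquad x\in X.
\end{equation}

Let $\s_\alpha$ be the skeleton on $X_\alpha$ given by Lemma~\ref{l:diff}. Apply the induction hypothesis to $X_\alpha$, $\s_\alpha$ and the set $\frac12T_\alpha A$. We obtain index sets $I_n^\alpha$, which we take to be disjoint, and vectors $a_i'\in\frac12T_\alpha A$ and $v_i\in X_\alpha$ for $i\in I_n^\alpha$. Choose $a_i\in A$ with $a_i'=\frac12T_\alpha a_i$, and put
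\[
I_0:=\emptyset,\qquad I_{n+1}:=\bigcup_{\alpha<\kappa}I_n^\alpha .
\]
Then (a) follows from \eqref{eq:span} and the induction hypothesis.

To prove (b), let $i\in I_n^\alpha$ and let $C\ni a_i$ be closed, absolutely convex and $\s$-invariant. Then $R_\alpha a_i$ and $R_{\alpha+1}a_i$ lie in $C$, so $a_i'\in C\cap X_\alpha$. The set $C\cap X_\alpha$ is $\s_\alpha$-invariant, and hence it contains $v_i$.

To prove (c), note that a block sequence for $\s_\alpha$ is a block sequence for $\s$. Therefore $(v_i)_{i\in I_n^\alpha}$ has order $n$ with respect to $\s$. Now let $x_k\in X_{\alpha_k}$, where $\alpha_0<\alpha_1<\cdots$. Choose recursively nonempty countable directed sets $E_0\subset E_1\subset\cdots$ with $E_k\subset\Delta_{\alpha_k+1}$ and $x_k\in P_{E_k}X$, and let $s_k:=\sup E_k$. Then $P_{s_k}x_k=x_k$. As $E_k\subset\Delta_{\alpha_{k+1}}$, we also have
\[
P_{s_k}x_{k+1}=P_{E_k}R_{\alpha_{k+1}}x_{k+1}=0 .
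\]
So $(x_k)$ is a block sequence, and $(v_i)_{i\in I_{n+1}}$ has order $n+1$. If $\kappa=\omega_1$, the spaces $X_\alpha$ are separable and the sets $I_n^\alpha$ are singletons, so the same argument gives order $1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{From shrinkingness to finiteness}

The following proposition lets us treat skeletons and SPRI together.

\begin{prop}\label{p:both}
Let $\s$ be a system on $X$, let $\emptyset\ne A\subset B_X$, and let $\A$ be a countable family of subsets of $B_X$. There are disjoint sets $I_n$ and vectors $a_i\in A$, $v_i\in B_X$, $i\in\bigcup_nI_n$, with $A\subset\cspan\{v_i\}$ and with the following property. For every infinite $J\subset I_n$ there are distinct $i_0,i_1,\ldots\in J$ and $s_0\le u_0\le s_1\le u_1\le\cdots$ in $\Gamma$ such that
\begin{equation}\label{eq:key}
2|x^*(v_{i_k})|\le|(P_{u_k}-P_{s_k})^*x^*|_N\qquad\text{if }x^*\in X^*,\ a_{i_k}\in N\in\A .
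\end{equation}
If $m\ge1$ and $J\subset I_n$ has more than $m^{n+1}$ elements, there are such sequences of length $m$.
\end{prop}

\begin{proof}
We may ignore the factor $2$ and the requirement $v_i\in B_X$, since at the end we can divide $v_i$ by $2\max(1,\|v_i\|)$.

If $\s$ is a skeleton, pass to the subskeleton from Lemma~\ref{l:inv} and apply Theorem~\ref{thm:structure}. Then $v_i\in\widehat N$ whenever $a_i\in N\in\A$. Take the block sequence given by Lemma~\ref{l:ramsey}, discard its first term, and use \eqref{eq:block}.

If $\s=(Q_\alpha)_{\alpha\le\kappa}$ is a SPRI, choose $a_{\alpha,n}\in A$ so that the vectors $v_{\alpha,n}:=T_\alpha a_{\alpha,n}$, $n\in\omega$, are dense in $T_\alpha A$. Put $I_n:=\kappa\times\{n\}$. Given $J$, take $i_k=(\alpha_k,n)\in J$ with $\alpha_0<\alpha_1<\cdots$, and put $s_k:=\alpha_k$ and $u_k:=\alpha_k+1$.
\end{proof}

\begin{thm}\label{thm:transfer}
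Let $\s$, $A$ and $\A$ be as in Proposition~\ref{p:both}. There are a set $B\subset B_X$ with $A\subset\cspan B$ and a map $\pi\colon B\to A$ with the following property. If $\emptyset\ne\N\subset\A$, $x^*\in X^*$ and $\eps>\delta_\s(\N,x^*)$, then for some nonempty finite $\F\subset\N$ the set
\[
\Big\{b\in B(x^*,\eps):\pi(b)\in\bigcap\F\Big\}
\]
is finite.
\end{thm}

\begin{proof}
We may assume that $\A$ is closed under finite intersections. Apply Proposition~\ref{p:both} and put $b_i:=v_i/(n+1)$ for $i\in I_n$. Let $B$ be the set of all $b_i$. For $b\in B$ choose $i$ with $b=b_i$, and put $\pi(b):=a_i$.

Suppose that the conclusion fails for $\N=\{N_j:j\in\omega\}$, $x^*$ and $\eps$. Put $M_j:=N_0\cap\dots\cap N_j$. There are distinct indices $l_j$ with $a_{l_j}\in M_j$ and $|x^*(b_{l_j})|>\eps$. Each of them lies in some $I_n$ with $n+1<\|x^*\|/\eps$, so infinitely many lie in the same $I_n$. Proposition~\ref{p:both} gives distinct $j(0),j(1),\dots$ and $s_0\le u_0\le s_1\le\cdots$ with
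\[
|(P_{u_k}-P_{s_k})^*x^*|_{M_{j(k)}}>2\eps,\qquad k\in\omega .
\]
Let $s:=\sup s_k$. By the triangle inequality, some $w_k\in\{s_k,u_k\}$ satisfies $|(P_s-P_{w_k})^*x^*|_{M_{j(k)}}>\eps$. We have $w_k\uparrow s$. Since $j(k)\to\infty$, each $N\in\N$ contains $M_{j(k)}$ for all large $k$. Hence $\delta_\s(\N,x^*)\ge\eps$, a contradiction.
\end{proof}

\subsection{Weakly $\K$-analytic Banach spaces}

Recall that $X$ is \emph{weakly $\K$-analytic} if $X=\bigcup_{\sigma\in\omega^\omega}\bigcap_{i\ge1}K_{\sigma|i}$ for some weak$^*$ compact sets $K_t\subset X^{**}$. This property passes to closed subspaces. The last assertion of Theorem~\ref{thm:A} needs one more lemma.

\begin{lemma}\label{l:ball}
Let $\s$ be a skeleton on $Z$ and $\A$ a countable family of subsets of $B_Z$. Let $\s'$ be the subskeleton from Lemma~\ref{l:inv}. Suppose that $N_0\supset N_1\supset\cdots$ belong to $\A$, and that the intersection $W$ of their weak$^*$ closures in $Z^{**}$ lies in $Z$. Then $\delta_{\s'}(\{N_j:j\in\omega\},z^*)=0$ for all $z^*\in Z^*$.
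\end{lemma}

\begin{proof}
Otherwise, after passing to a subsequence, we find $\eps>0$, $s_k\uparrow s$ in the index set of $\s'$, and $a_k\in N_k$ such that the vectors $z_k:=\frac12(P_s-P_{s_k})a_k$ satisfy $|z^*(z_k)|>\eps$. By invariance, $z_k\in\widehat{N_k}$. Let $z^{**}$ be a weak$^*$ cluster point of the bounded sequence $(z_k)$. For $d\in D:=D(\s)$, weak$^*$ compactness gives
\[
|z^{**}(d)|\le\lim_k|d|_{N_k}=|d|_W .
\]
The set $W$ is nonempty and weakly compact. By Krein's theorem, so is its closed absolutely convex hull $V$. The image of $V$ in $\mathbb R^D$ is compact and convex, and $D$ is a linear space. So the separation theorem yields $z\in V$ with $d(z)=z^{**}(d)$ for all $d\in D$.

Since $P_{s_j}z_k=0$ for $k\ge j$, we get $P_{s_j}z=0$ for all $j$, and therefore $P_sz=0$. But $P_sz_k=z_k$, whence $|z^*(P_sz)|=|z^{**}(P_s^*z^*)|\ge\eps$. This is a contradiction.
\end{proof}

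\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a system $\s$ on a space $Z$ and a nonempty set $A\subset B_Z$, consider the following two properties.
\begin{enumerate}[label=(S\arabic*)]
\item $A=\bigcup_\sigma\bigcap_{i\in\omega}A_{\sigma|i}$, where $A_t\subset B_Z$ and $\delta_\s(\{A_{\sigma|i}:i\in\omega\},z^*)=0$ for all $\sigma$ and $z^*$.
\item $A$ is the union of an ordered family $(L_\sigma)$ such that $\s$ is $L_\sigma$-shrinking for all $\sigma$.
\end{enumerate}
Conditions (ii) and (iii) say that some linearly dense set has (S1) and (S2), respectively.

\smallskip\noindent\emph{Step 1: (S1) and (S2) are equivalent.}
Assume (S1) and put $L_\tau:=\bigcup_{\sigma\le\tau}\bigcap_iA_{\sigma|i}$. If $\s$ is not $L_\tau$-shrinking, there are $z^*$, $\eps>0$, $s_k\uparrow s$, $\sigma_k\le\tau$ and $a_k\in\bigcap_iA_{\sigma_k|i}$ with
\begin{equation}\label{eq:bad}
|z^*((P_s-P_{s_k})a_k)|>\eps,\qquad k\in\omega .
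\end{equation}
By compactness we may assume that $\sigma_k\to\sigma$. For each $i$ we then have $a_k\in A_{\sigma|i}$ for all large $k$, contrary to (S1).

Assume (S2) and put $A_t:=\bigcup\{L_\sigma:\sigma\text{ extends }t\}$. Then $A=\bigcup_\sigma\bigcap_iA_{\sigma|i}$. If $\delta_\s(\{A_{\sigma|i}:i\in\omega\},z^*)>\eps>0$, then passing to a subsequence we obtain \eqref{eq:bad} with $a_k\in A_{\sigma|k}$. So $a_k\in L_{\sigma_k}$, where $\sigma_k|k=\sigma|k$. The numbers $\tau(j):=\sup_k\sigma_k(j)$ are finite, and all the $a_k$ lie in $L_\tau$, contrary to (S2).

\smallskip\noindent\emph{Step 2: (S1) implies that $\cspan A$ is weakly $\K$-analytic.}
Apply Theorem~\ref{thm:transfer} with $\A=\{A_t:t\in\omega^{<\omega}\}$. For $t\in\omega^n$ put $B_t:=\pi^{-1}(\bigcap_{i\le n}A_{t|i})$. Then $B_\emptyset=B=\bigcup_\sigma\bigcap_iB_{\sigma|i}$. Given $\sigma$, $z^*$ and $\eps>0$, the theorem applied to $\N=\{A_{\sigma|i}:i\in\omega\}$ shows that some $B_{\sigma|i}(z^*,\eps)$ is finite. By (F1) and the Hahn--Banach theorem, $\cspan B$ is weakly $\K$-analytic. Hence so is its subspace $\cspan A$.

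\smallskip
Steps 1 and 2 show that each of (ii)--(iv) implies (i). They also prove sufficiency in the last assertion.

\smallskip\noindent\emph{Step 3: necessity.}
Let $X$ be weakly $\K$-analytic. Take $B$ and $B_t$ from (F1). By Lemma~\ref{l:diag}, $B$ has (S1) for a skeleton and for a SPRI. With Step~1, this gives (ii)--(iv).

Finally, let $X\subset Z$ and let $\s$ be a skeleton on $Z$. Regard the sets $K_t$ as subsets of $Z^{**}$, and put $A_t:=B_X\cap\bigcap_{1\le i\le n}K_{t|i}$ for $t\in\omega^n$. Then $B_X=\bigcup_\sigma\bigcap_iA_{\sigma|i}$, and Lemma~\ref{l:ball} applies to each sequence $(A_{\sigma|i})_{i\in\omega}$. So $B_X$ has (S1), and hence (S2), for a cofinal subskeleton of $\s$.
\end{proof}

\subsection{Va\v{s}\'ak spaces}

Recall that $X$ is \emph{Va\v{s}\'ak} if there are weak$^*$ compact sets $K_n\subset X^{**}$, $n\in\omega$, such that for all $x\in X$ and $x^{**}\in X^{**}\setminus X$ some $K_n$ contains $x$ and omits $x^{**}$.

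\begin{proof}[Proof of Theorem~\ref{thm:B}]
By (F2) and Lemma~\ref{l:diag}, (i) implies (ii) and (iii). Conversely, (ii) and (iii) say that $\delta_\s(\N_a,x^*)=0$ for all $a\in A$ and $x^*\in X^*$, where $\N_a:=\{A_n:a\in A_n\}$. Apply Theorem~\ref{thm:transfer} with $\A=\{A_n:n\in\omega\}$, and consider the countably many sets $B_\F:=\pi^{-1}(\bigcap\F)$, where $\F\subset\A$ is finite and nonempty. Given $b\in B$, $x^*$ and $\eps>0$, there is $\F\subset\N_{\pi(b)}$ such that $B_\F(x^*,\eps)$ is finite. Since $b\in B_\F$, (F2) holds.
\end{proof}

\subsection{Hilbert generated spaces}

A space $X$ is \emph{Hilbert generated} if some bounded operator from a Hilbert space into $X$ has dense range. We shall use two elementary facts.

\begin{lemma}\label{l:elem}
\begin{enumerate}[label=(\alph*)]
\item Suppose that the families $(v_i)_{i\in I_n}$, $n\in\omega$, together span a dense subspace of $X$, and that $\sum_{i\in I_n}|x^*(v_i)|^2<\infty$ for all $n$ and $x^*$. Then $X$ is Hilbert generated.
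\item Let $c_\alpha\ge0$ for $\alpha<\eta$. If $\sum_kc_{\alpha_k}<\infty$ whenever $\alpha_0<\alpha_1<\cdots$, then $\sum_{\alpha<\eta}c_\alpha<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $x^*\mapsto(x^*(v_i))_{i\in I_n}\in\ell_2(I_n)$ is bounded by the closed graph theorem. So $e_i\mapsto v_i$ defines a bounded operator $U_n\colon\ell_2(I_n)\to X$. On the $\ell_2$-sum of the domains, the operator $(h_n)\mapsto\sum_n2^{-n}(1+\|U_n\|)^{-1}U_nh_n$ is bounded and has dense range.

(b) Otherwise, let $\beta$ be least with $\sum_{\alpha<\beta}c_\alpha=\infty$. Then $\beta$ is a limit ordinal and all tails of this sum are infinite. So there are successive finite subsets of $\beta$, infinitely many and each with sum at least $1$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i)$\Rightarrow$(ii),(iii). Let $U\colon\ell_2(J)\to X$ have dense range and put $B:=\{Ue_j:j\in J\}$. Then $\sum_{b\in B}|x^*(b)|^2\le\|U^*x^*\|^2$, so Lemma~\ref{l:diag} applies to $B$. Let $A$ consist of the finite sums $\sum_{b\in B}\theta_bb$ with $\sum\theta_b^2\le1$. Then $|x^*|_A^2=\sum_{b\in B}|x^*(b)|^2$, and in particular $A$ is bounded. For both systems of Lemma~\ref{l:diag}, the series in \eqref{eq:var} equals $\sum_k\sum_{b\in B^k}|x^*(b)|^2\le|x^*|_A^2$.

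\smallskip
(iii)$\Rightarrow$(i). Let $v_{\alpha,n}$, $n\in\omega$, be dense in $T_\alpha A$. These vectors span a dense subspace of $X$. If $\alpha_0<\alpha_1<\cdots$, then the hypothesis, applied to $\alpha_0\le\alpha_0+1\le\alpha_1\le\alpha_1+1\le\cdots$, gives $\sum_k|x^*(v_{\alpha_k,n})|^2<\infty$. Now use both parts of Lemma~\ref{l:elem}.

\smallskip
(ii)$\Rightarrow$(i). By Lemma~\ref{l:inv} we may assume that the skeleton is bounded and that $C:=\widehat A$ is invariant. The set $C$ is bounded, because $x=P_sx\in C$ implies $\|x\|\le\|P_s\|\sup_{a\in A}\|a\|$. Apply Theorem~\ref{thm:structure} to $A$; all the vectors $v_i$ lie in $C$. Put $\mu:=\sqrt{1+\lambda}$. By \eqref{eq:block} and \eqref{eq:var}, every finite block sequence $(x_k)$ in $C$ satisfies
\begin{equation}\label{eq:upper}
\sum_k|x^*(x_k)|^2\le|x^*|_C^2+\lambda|x^*|_A^2\le\mu^2|x^*|_C^2 .
\end{equation}
We claim that every family $(v_i)$ of order $n$ in $C$ satisfies
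\begin{equation}\label{eq:order}
\sum_i|x^*(v_i)|^2\le\mu^{2n}|x^*|_C^2,\qquad x^*\in X^*.
\end{equation}
This is clear for $n=0$. Assume it for $n$, and take a family of order $n+1$, a functional $x^*$ and a finite set $F$ of indices. Let $F_0,\dots,F_m$ be the nonempty sets $F\cap J_\alpha$, listed in increasing order of $\alpha$. By \eqref{eq:order}, the Cauchy--Schwarz inequality and the separation theorem,
\[
x_k:=\mu^{-n}\sum_{i\in F_k}\theta_iv_i\in C\qquad\text{whenever }\sum_{i\in F_k}\theta_i^2\le1 .
\]
Choose the $\theta_i$ so that $|x^*(x_k)|^2=\mu^{-2n}\sum_{i\in F_k}|x^*(v_i)|^2$. Since $(x_k)$ is a block sequence, \eqref{eq:upper} gives $\sum_{i\in F}|x^*(v_i)|^2\le\mu^{2n+2}|x^*|_C^2$. This proves the claim, and Lemma~\ref{l:elem}(a) gives (i).

\smallskip
\emph{Density at most $\omega_1$.} Assume only that the series in (ii) converge, and construct $C$ and the $v_i$ as above. Each $(v_i)_{i\in I_n}$ now has order $1$. So $I_n$ can be well-ordered in such a way that strictly increasing sequences of indices give block sequences in $C$. By \eqref{eq:block}, $\sum_k|x^*(v_{i_k})|^2<\infty$ along each such sequence, and Lemma~\ref{l:elem} applies.

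\smallskip
\emph{A counterexample of density $\omega_2$.} Let $\Omega:=\omega_2\times\omega_1$. For $f\in\mathbb R^\Omega$ put
\[
r_\xi(f):=\sup_\eta|f(\xi,\eta)|,\qquad c_\eta(f):=\sup_\xi|f(\xi,\eta)|,
\]
\[
p(f)^2:=\sum_{\xi<\omega_2}r_\xi(f)^2+\sum_{\eta<\omega_1}c_\eta(f)^2 .
\]
The set $W:=\{f:p(f)\le1\}$ is absolutely convex and pointwise compact. Let $X$ be the completion of $c_{00}(\Omega)$ under $\|x\|:=\sup_{f\in W}|\sum_\gamma f(\gamma)x(\gamma)|$. By the separation theorem in $\mathbb R^\Omega$, the dual ball is $W$, so the dual norm is $p$. The unit vectors form a bounded linearly dense set $A$, and $\dens X=\omega_2$.

The coordinate projections onto countable rectangles $S\times S'$ are contractive and form a skeleton indexed by the pairs $(S,S')$. For an increasing sequence $s_k=(S_k,S_k')$ we have
\[
|(P_{s_{k+1}}-P_{s_k})^*f|_A^2\le\sum_{\xi\in S_{k+1}\setminus S_k}r_\xi(f)^2+\sum_{\eta\in S'_{k+1}\setminus S'_k}c_\eta(f)^2 .
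\]
Hence the series in \eqref{eq:var} is even bounded by $\|f\|^2$.

Suppose that $H$ is a Hilbert space and $U\colon H\to X$ has dense range and norm at most $1$. As $U^*$ is injective, for each $\gamma\in\Omega$ there is an integer $n(\gamma)\ge1$ with $\|U^*e_\gamma^*\|\ge1/n(\gamma)$. We use a standard pigeonhole argument to find large squares on which $n(\cdot)$ is constant. In each row $\{\xi\}\times\omega_1$ some value occurs infinitely often, and one value $n$ does so in $\omega_2$ many rows. Given $m$, choose in each of these rows $m$ positions with value $n$. There are only $\omega_1$ finite subsets of $\omega_1$, so $m$ rows share the same choice. This gives a square $S\times S'$ of side $m$ on which $n(\gamma)=n$.

By the parallelogram law, we can choose the signs in $f:=\sum_{\gamma\in S\times S'}\pm e_\gamma^*$ so that
\[
\frac{m^2}{n^2}\le\sum_{\gamma\in S\times S'}\|U^*e^*_\gamma\|^2\le\|U^*f\|^2\le p(f)^2=2m .
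\]
This fails for $m>2n^2$. So $X$ is not Hilbert generated.
\end{proof}

\subsection{WCG spaces and related classes}

Versions of (a) and (b) below were proved for skeletons in \cite{FM}, and for both kinds of systems, under the side conditions discussed in the Introduction, in \cite{CCS2}. The word ``system'' may be read throughout as ``skeleton'' or throughout as ``SPRI''.

\begin{thm}\label{thm:others}
Let $X$ be a Banach space.
\begin{enumerate}[label=(\alph*)]
\item $X$ is WCG if and only if it has an $A$-shrinking system for some linearly dense $A\subset B_X$.
\item $X$ is a subspace of a WCG space if and only if there are a system $\s$, a linearly dense $A\subset B_X$ and, for each $\eps>0$, a decomposition $A=\bigcup_{j\in\omega}A_j^\eps$ with $\delta_\s(A_j^\eps,x^*)\le\eps$ for all $j$ and $x^*\in B_{X^*}$.
\item $X$ is a subspace of a Hilbert generated space if and only if the condition in (b) holds with the estimate of $\delta_\s$ replaced by the following one. For all $\eps$ and $j$ there is $m$ such that, for $x^*\in B_{X^*}$ and increasing $(s_k)$, fewer than $m$ indices $k$ satisfy $|(P_{s_{k+1}}-P_{s_k})^*x^*|_{A_j^\eps}>\eps$.
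\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from (F3)--(F5) and Lemma~\ref{l:diag}. Sufficiency in (a) follows from Theorem~\ref{thm:transfer} with $\A=\{A\}$, and (F3).

For (b) and (c), take $\A:=\{A_j^{1/q}:j\in\omega,\ q=1,2,\dots\}$. Given $\eps>0$, choose $q$ with $1/q<\eps$. In case (b), the sets $\pi^{-1}(A_j^{1/q})$ given by Theorem~\ref{thm:transfer} satisfy (F4). In case (c), apply Proposition~\ref{p:both} and let $B$ be the set of all $v_i$. It is covered by the sets $\{v_i:i\in I_n,\ a_i\in A_j^{1/q}\}$, $n,j\in\omega$. Let $m$ correspond to $1/q$ and $j$. By \eqref{eq:key}, a functional $x^*\in B_{X^*}$ exceeds $\eps$ in absolute value on at most $m^{n+1}$ points of such a set. So (F5) holds.
\end{proof}

Theorem~\ref{thm:transfer} treats one functional at a time, so it also applies when only some functionals are well behaved. A compact space $K$ is \emph{semi-Eberlein} if it embeds into some $\mathbb R^I$ so that $K\cap c_0(I)$ is dense in $K$. We refer to \cite{CCS1} for retractional skeletons. All we use is that a retractional skeleton $(r_s)$ on $K$ gives a projectional skeleton $P_sf:=f\circ r_s$ on $C(K)$ \cite[Section~6]{Kub}.

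The next theorem is proved in \cite[Theorem~B]{CCS1} under the additional assumption that $D\subset\bigcup_sr_s[K]$ is stable under the maps $\lim_{s\in\Delta}r_s$ for all directed $\Delta$. The stability assumption was removed for weight $\omega_1$ in \cite[Proposition~2.5]{CRS}. We remove it for every weight.

\begin{thm}
A compact space $K$ is semi-Eberlein if and only if there are a retractional skeleton $(r_s)$ on $K$, a bounded set $A\subset C(K)$ separating points, and a dense set $D\subset K$ such that $\sup_{f\in A}|f(r_s(x))-f(r_{s_k}(x))|\to0$ whenever $x\in D$ and $s_k\uparrow s$.
\end{thm}

\begin{proof}
Necessity is contained in \cite[Theorem~B]{CCS1}. Conversely, we may assume that $\emptyset\neq A\subset B_{C(K)}$. The hypothesis says that $\delta_\s(A,\cdot)$ vanishes at the evaluation functionals of the points of $D$. Take $B$ from Theorem~\ref{thm:transfer} with $\A=\{A\}$. Since $A\subset\cspan B$, the set $B$ separates points. So $x\mapsto(b(x))_{b\in B}$ embeds $K$ into $\mathbb R^B$, and it maps $D$ into $c_0(B)$.
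\end{proof}

\section{Open problems and remarks}\label{sec:remarks}

\begin{remark}
Theorem~\ref{thm:A} cannot be reduced to \cite{CCS2} by passing to a subset of the given generating set. In $\ell_2(\omega_1)$ the coordinate skeleton is shrinking on the whole ball, and $A=\{(e_0+e_\gamma)/2:\gamma<\omega_1\}$ is linearly dense. Every linearly dense subset of $A$ is uncountable, and $e_0^*$ vanishes at none of its points.
\end{remark}

\begin{remark}
Two further weakenings of Theorem~\ref{thm:A} fail, because $\ell_1(\omega_1)$ is not weakly $\K$-analytic. First, a norming subspace of functionals does not suffice: the coordinate skeleton of $\ell_1(\omega_1)$ is shrinking on the ball at every $x^*\in c_0(\omega_1)$. Second, the SPRI cannot be replaced by an ordinary projectional resolution of the identity. On $X=\ell_2(\omega_2)\oplus_2\ell_1(\omega_1)$, project onto $\ell_2(\alpha)$ for $\alpha\le\omega_1$ and onto $\ell_2(\alpha)\oplus\ell_1(\omega_1)$ for $\omega_1<\alpha\le\omega_2$. This resolution is $B_X$-shrinking.
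\end{remark}

The counterexample in Theorem~\ref{thm:C} leaves a class of spaces to be identified.

\begin{problem}
Describe, by generating operators or by renormings, the spaces which have a projectional skeleton and a bounded linearly dense set for which all the series in \eqref{eq:var} converge.
\end{problem}

\end{document}
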